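\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Semilinear wave equations with scaling invariant damping]{Global existence for semilinear wave equations with scaling invariant damping in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the critical power of $\varphi_{tt}-\Delta\varphi+\frac{\mu}{t}\varphi_t=|\varphi|^p$ is the conjectured one, $\max\{p_S(n+\mu),p_F(n)\}$, for every $n\ge2$ and every $\mu>0$. No symmetry is assumed, and the existence theorem allows a scaling invariant mass. Small data solutions are global for all larger powers if $n\le8$, and at least up to $p=\frac{n+1}{n-3}$ if $n\ge9$. A counterexample shows that some restriction on large powers is necessary if $n\ge13$. The proof rests on a weighted $L^{q'}-L^q$ estimate, which we derive from a dispersive estimate on hyperbolic space.
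\end{abstract}

\maketitle

\noindent{\bf Keywords:} semilinear wave equation, scaling invariant damping, global existence, critical power, weighted Strichartz estimate

\noindent{\bf MSC2020:} 35L71, 35L05, 35B33

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
\cL\varphi:=\varphi_{tt}-\Delta\varphi+\dfrac{\mu}{t}\varphi_t+\dfrac{\nu^2}{t^2}\varphi=|\varphi|^p,\qquad t>t_0,\ x\in\R^n,\\
t=t_0:\ \varphi=\eps\varphi_0(x),\ \varphi_t=\eps\varphi_1(x),
\end{cases}
\end{equation}
where $n\ge2$, $t_0>0$, $\mu>0$, $\nu\ge0$, and $\eps>0$ is small. The case of main interest is $\nu=0$. The data are real valued and, for some arbitrary $R>0$,
\begin{equation}\label{supp}
\operatorname{supp}\varphi_0,\ \operatorname{supp}\varphi_1\subset\{|x|\le R\}.
\end{equation}

The damping in \eqref{main} is the borderline member of the family $\mu t^{-\beta}\varphi_t$. For $-1\le\beta<1$ the equation behaves like the heat equation, and the power separating blow-up from small data global existence is the Fujita exponent $p_F(n)=1+\frac2n$, see \cite{TY,LNZ}. For $\beta>1$ it behaves like the undamped wave equation, see \cite{LT,LW}. The relevant power is then the Strauss exponent $p_S(n)$, the positive root of
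\[
(n-1)p^2-(n+1)p-2=0.
\]
For $\beta=1$ and $\nu=0$ the two effects compete, and the critical power has been conjectured to be
\begin{equation}\label{conj}
\max\{p_S(n+\mu),\,p_F(n)\}.
\end{equation}
The two numbers agree at $\mu=\frac{n^2+n+2}{n+2}$. The blow-up half of the conjecture is known: if $p>1$ does not exceed \eqref{conj}, suitable arbitrarily small data have no global solution, see \cite{Wak,LTW,IS,TL}.

Global existence has been obtained case by case. D'Abbicco treated large $\mu$, namely $\mu\ge n+2$ for $n\ge3$, in \cite{DA1}, and settled $n=1$ in \cite{DA2}. The value $\mu=2$ was studied in \cite{DLR}. Lai and Zhou \cite{LZ} proved global existence for radial data when $n=3$, $\frac32\le\mu<2$ and $p_S(3+\mu)<p\le2$. For $n=2$ we refer to the series \cite{LWY,HLY,LY1}. He, Sun and Zhang \cite{HSZ} covered $n\ge3$, $\mu\in(0,1)\cup(1,2)$ and $p_S(n+\mu)<p\le\frac{n+\mu+3}{n+\mu-1}$, and He and Lai \cite{HL} treated $\mu=1$, $n\ge4$. Very recently Li and Yin \cite{LY2,LY3} settled $n=3$, $\mu\ge\frac{14}5$, building on a radial result with Xin \cite{LXY}. They list $\mu\in\{1\}\cup(2,\frac{14}5)$ as open for $n=3$. For $n\ge4$ we know of no result that reaches \eqref{conj} when $2<\mu\le\frac{n^2+n+2}{n+2}$.

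We give a single argument for all $n\ge2$ and all $\mu>0$. In hyperbolic coordinates we split the fundamental solution of $\cL$ into two parts. The first is a superposition of free waves on hyperbolic space, and it produces $p_S(n+\mu)$. The second is a smooth tail, and it produces the Fujita exponent.

\begin{remark}
For the undamped equation, weighted $L^{q'}-L^q$ estimates are due to Georgiev, Lindblad and Sogge \cite{GLS}, and the idea of proving them on hyperbolic space is Tataru's \cite{Tat}. Weighted estimates of this kind for $\mu\in(0,1)\cup(1,2)$ were obtained in \cite{HSZ} through the Tricomi equation. Hypergeometric representation formulas for $\cL$ appear in Palmieri \cite{Pal}, following Yagdjian. For $p\ge\frac{n+3}{n-1}$ we follow the scheme of Lindblad and Sogge \cite{LS}.
\end{remark}

To state the results, set
\[
\lambda=\tfrac12\sqrt{(\mu-1)^2-4\nu^2}\in[0,\infty)\cup i(0,\infty),
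\]
\[
p_c=\max\Big\{p_S(n+\mu),\ p_F\Big(n+\frac{\mu-1}2-\Re\lambda\Big)\Big\}.
\]
We always have $p_c<\frac{n+3}{n-1}$. If $\nu=0$, then $p_c$ equals \eqref{conj}, because $p_F(n+\mu-1)<p_S(n+\mu)$. Let
\[
q_0=\frac{2(n+1)}{n-1},\quad m=\max\Big\{q_0,\frac{(n+1)(p-1)}2\Big\},\quad s_p=\max\Big\{1,\frac n2-\frac2{p-1}\Big\}.
\]
A \emph{solution} on $[t_0,T)$ is a function in $L^m_{loc}([t_0,T)\times\R^n)$ that satisfies \eqref{main} in the sense of distributions. This is the usual Strichartz uniqueness class.

\begin{theorem}\label{thm1}
Let $n\ge2$, $\mu>0$, $\nu\ge0$ and $p>p_c$. If $n\ge9$, assume also that $p$ is an even integer or that
\begin{equation}\label{H}
p+\frac2{p-1}>\frac{n-1}2.
\end{equation}
Let $(\varphi_0,\varphi_1)\in H^{s_p}\times H^{s_p-1}$ satisfy \eqref{supp}. Then there is $\eps_0>0$ such that, for $0<\eps<\eps_0$, problem \eqref{main} has a unique global solution. It belongs to $C([t_0,\infty);H^1)\cap C^1([t_0,\infty);L^2)$.
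\end{theorem}

Condition \eqref{H} holds for all $p>1$ if $n\le8$, since its left side is at least $1+2\sqrt2$. For $n\ge9$ it holds whenever $p\le\frac{n+1}{n-3}$, a range that contains the conformal and the energy critical powers, and whenever $p\ge\frac{n-1}2$. Thus \eqref{conj} is the critical power for every $n\ge2$ and $\mu>0$. For $\nu>0$ and real $\lambda$, the matching blow-up results for $p<p_c$ are in \cite{NPR,PT}.

Condition \eqref{H} is unrelated to the damping. It comes from the limited smoothness of $|\varphi|^p$, and it cannot simply be dropped.

\begin{theorem}\label{thm2}
Let $\mu>0$, $\nu\ge0$, and let $p\ge3$ be an odd integer with
\begin{equation}\label{H2}
p+\frac2{p-1}\le\frac{n-5}2,
\end{equation}
for instance $p=3$ and $n\ge13$. Then there are radial $\varphi_0,\varphi_1\in C_c^\infty(\R^n)$ such that, for all small $\eps>0$, problem \eqref{main} has no solution on $[t_0,t_0+1)$.
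\end{theorem}

Hence global existence for \emph{all} $p>p_c$ is true if $n\le8$ and false if $n\ge13$. We do not decide the powers covered by neither theorem. They occur only for $n\ge9$, and lie between $\frac{n+1}{n-3}$ and $\frac{n-1}2$. Related nonexistence results for Schr\"odinger and heat equations with rough nonlinearities are due to Pineau and Taylor \cite{PiT}.

\section{Weighted $L^{q'}-L^q$ estimate for the inhomogeneous equation}

If $\cL\varphi=F$, then $\psi=t^{\mu/2}\varphi$ satisfies
\begin{equation}\label{psi}
P\psi:=\psi_{tt}-\Delta\psi+\frac{\frac14-\lambda^2}{t^2}\psi=t^{\mu/2}F.
\end{equation}
Throughout this section $2<q<q_0$, and
\begin{gather*}
N=n+\mu,\qquad\theta=\frac12-\frac1q\in\Big(0,\frac1{n+1}\Big),\qquad\sigma=\mu\theta,\qquad\zeta_0=-\frac{n-1}2,\\
\kappa=1-(N+1)\theta,\qquad b=\min\Big\{(N-1)\theta,\ \frac n2-\Re\lambda\Big\}.
\end{gather*}

We begin by embedding the fundamental solution of $P$ in an analytic family. The function $\Phi(z)={}_2F_1(\frac12+\lambda,\frac12-\lambda;1;-z)$ is analytic on $[0,\infty)$ and satisfies
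\begin{equation}\label{ode}
z(1+z)\Phi''+(1+2z)\Phi'+(\tfrac14-\lambda^2)\Phi=0,\qquad\Phi(0)=1.
\end{equation}
For $\Re\zeta>-1$ and $M>0$, put $\chi^\zeta(Q)=Q_+^\zeta/\Gamma(\zeta+1)$ and
\begin{equation}\label{g}
g_\zeta(Q;M)=\chi^\zeta(Q)+\frac1M\int_0^\infty\chi^\zeta(Q-h)\,\Phi'\Big(\frac hM\Big)dh.
\end{equation}
In particular $g_0(Q;M)=\Phi(Q/M)$ for $Q>0$. Integrating the power series term by term, and continuing analytically in $Q$, we find
\begin{equation}\label{g2}
g_\zeta(Q;M)=Q^\zeta\,\mathbf F\big(\tfrac12+\lambda,\tfrac12-\lambda;\zeta+1;-Q/M\big),\qquad Q>0.
\end{equation}
Here $\mathbf F(a_1,a_2;c;\cdot)={}_2F_1(a_1,a_2;c;\cdot)/\Gamma(c)$ is entire in $c$. It solves the hypergeometric equation, whose exponents at infinity are $a_1,a_2$, see \cite[Chapter 15]{NIST}. Hence, for fixed $c$,
\begin{equation}\label{growth}
\big|\mathbf F\big(\tfrac12+\lambda,\tfrac12-\lambda;c;-z\big)\big|\lesssim z^{\Re\lambda-\frac12}\log(2+z),\qquad z\ge1.
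\end{equation}
Polar coordinates and the beta integral give
\begin{equation}\label{abel}
\int_{\R^{n-1}}\chi^\zeta(Q-|y|^2)\,dy=\pi^{\frac{n-1}2}\chi^{\zeta-\zeta_0}(Q).
\end{equation}
By \eqref{g}, the same identity holds with $g$ in place of $\chi$. For $F,H\in C_c^\infty(\{|x|<t\})$ and $\Re\zeta>-1$, define
\[
B_\zeta(F,H)=\iint_{t>s}g_\zeta\big((t-s)^2-|x-y|^2;4ts\big)F(s,y)H(t,x)\,dy\,ds\,dx\,dt.
\]

\begin{lemma}[representation formula]\label{lemrep}
The form $B_\zeta(F,H)$ extends holomorphically to $\Re\zeta>\zeta_0-1$, and
\[
B_{\zeta_0}(F,H)=2\pi^{\frac{n-1}2}\int\psi H\,dx\,dt,
\]
where $\psi$ solves $P\psi=F$ and vanishes for small $t$.
\end{lemma}

\begin{proof}
Integrating first over hyperplanes orthogonal to $\xi$ and using \eqref{abel}, we see that the Fourier transform of $x\mapsto g_\zeta((t-s)^2-|x|^2;4ts)$ is
\[
2\pi^{\frac{n-1}2}\int_0^{t-s}g_{\zeta-\zeta_0}\big((t-s)^2-r^2;4ts\big)\cos(r|\xi|)\,dr.
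\]
This is holomorphic for $\Re\zeta>\zeta_0-1$. For $t,s$ in a compact subset of $(0,\infty)$ it is $O((t-s)^{1+2\Re(\zeta-\zeta_0)})$ uniformly in $\xi$, and this bound is integrable in $s$. The continuation follows from Plancherel's theorem.

At $\zeta=\zeta_0$ the integral is
\[
Y(t)=\int_0^{t-s}\Phi(z)\cos(r|\xi|)\,dr,\qquad z=\frac{(t-s)^2-r^2}{4ts}.
\]
We have $z_t^2-z_r^2=z(1+z)/t^2$ and $z_{tt}-z_{rr}=(1+2z)/t^2$. So, by \eqref{ode}, $\Phi(z)$ is annihilated by $\partial_t^2-\partial_r^2+(\frac14-\lambda^2)t^{-2}$. It is even in $r$ and equals $1$ on $r=t-s$. Two integrations by parts give
\[
Y''+\big(|\xi|^2+(\tfrac14-\lambda^2)t^{-2}\big)Y=0,\qquad Y(s)=0,\quad Y'(s)=1.
\]
Duhamel's principle finishes the proof.
\end{proof}

Next we pass to hyperbolic coordinates. Let $\Hn$ be the hyperboloid $\{t=\sqrt{1+|x|^2}\}$, with distance $d=d(X,X')$ and volume element $dX$. Write $(t,x)=\rho X$ and $(s,y)=\rho'X'$. Let $\omega,\omega'\ge1$ be the time components of $X,X'$, and set
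\[
\tau=\log(\rho/\rho'),\qquad\Omega=\omega\omega'.
\]
Then $dx\,dt=\rho^n\,d\rho\,dX$, $\cosh d\le2\Omega$, and
\[
(t-s)^2-|x-y|^2=2\rho\rho'(\cosh\tau-\cosh d),\qquad4ts=4\rho\rho'\Omega.
\]
Where the first expression is positive, $t>s$ is equivalent to $\tau>0$. For $\tau>0$, let $W_\zeta(\tau)$ and $U_\zeta(\tau)$ be the operators on $\Hn$ with kernels
\[
\chi^\zeta(\cosh\tau-\cosh d)\qquad\text{and}\qquad g_\zeta(\cosh\tau-\cosh d;2\Omega),
\]
respectively. Since $g_\zeta$ is homogeneous of degree $\zeta$ in $(Q,M)$, for $\Re\zeta>-1$ we have
\begin{equation}\label{Bhyp}
B_\zeta(F,H)=2^\zeta\iint_{\rho'<\rho}(\rho\rho')^{\zeta+n+1}\big\langle U_\zeta(\tau)F(\rho'\cdot),H(\rho\,\cdot)\big\rangle\frac{d\rho}\rho\frac{d\rho'}{\rho'}.
\end{equation}

The next lemma is essentially the dispersive estimate of \cite{Tat}. We include the proof because we need the whole analytic family.

\begin{lemma}[free dispersive estimate]\label{lemfree}
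As a bounded operator on $L^2(\Hn)$, $W_\zeta(\tau)$ extends holomorphically to $\Re\zeta>\zeta_0-1$, with norm $O(\tau^{1+2\Re(\zeta-\zeta_0)})$ for bounded $\tau$, locally uniformly in $\zeta$. Moreover
\[
\|W_{\zeta_0}(\tau)\|_{L^{q'}\to L^q}\lesssim a_0(\tau):=
\begin{cases}\tau^{1-2n\theta},&\tau\le1,\\ \tau e^{-(n-1)\theta\tau},&\tau>1.\end{cases}
\]
\end{lemma}

\begin{proof}
An integrable, compactly supported kernel $f(\cosh d)$ acts as a function of $(-\Delta_{\Hn}-\frac{(n-1)^2}4)^{1/2}$. Its symbol is the spherical transform
\[
\int_\R e^{i\xi r}\int_{\R^{n-1}}f\big(\cosh r+\tfrac12|y|^2\big)\,dy\,dr,
\]
see \cite[Chapter IV]{Hel}. By \eqref{abel}, the symbol of $W_\zeta(\tau)$ is
\[
(2\pi)^{\frac{n-1}2}\int_{-\tau}^\tau\chi^{\zeta-\zeta_0}(\cosh\tau-\cosh r)\,e^{i\xi r}\,dr.
\]
This proves the first assertion.

Let $\beta=(n-1)(q-2)/4$, so that $0<\beta<1$. On the line $\Re\zeta=\zeta_0-\beta$,
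\[
\|W_\zeta(\tau)\|_{L^2\to L^2}\lesssim e^{C|\zeta|}\int_0^\tau(\cosh\tau-\cosh r)^{-\beta}dr\lesssim e^{C|\zeta|}
\begin{cases}\tau^{1-2\beta},&\tau\le1,\\ \tau e^{-\beta\tau},&\tau>1.\end{cases}
\]
On the line $\Re\zeta=0$ the kernel is bounded, so $\|W_\zeta(\tau)\|_{L^1\to L^\infty}\lesssim e^{C|\zeta|}$. We have $\frac2q(\zeta_0-\beta)=\zeta_0$, $\frac2q\beta=(n-1)\theta$ and $\frac2q(1-2\beta)=1-2n\theta$. Stein's interpolation theorem now gives the result.
\end{proof}

The following lemma is the key step.

\begin{lemma}[dispersive estimate with damping]\label{lemdisp}
As an operator on $C_c^\infty(\Hn)$, $U_\zeta(\tau)$ extends holomorphically to $\Re\zeta>\zeta_0-1$, and \eqref{Bhyp} remains valid there. Moreover
\[
\|\omega^{-\sigma}U_{\zeta_0}(\tau)\omega^{-\sigma}\|_{L^{q'}\to L^q}\lesssim a(\tau):=
\begin{cases}\tau^{1-2n\theta},&\tau\le1,\\ \tau^2e^{-b\tau},&\tau>1.\end{cases}
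\]
\end{lemma}

\begin{proof}
Let $v=\log\Omega-\tau$. Fix $\eta\in C^\infty(\R)$ with $\eta=0$ on $(-\infty,-4]$ and $\eta=1$ on $[-3,\infty)$. Split the kernel of $\omega^{-\sigma}U_\zeta(\tau)\omega^{-\sigma}$ as
\[
K_1+K_2=\eta(v)\,\Omega^{-\sigma}g_\zeta+(1-\eta(v))\,\Omega^{-\sigma}g_\zeta.
\]

We first estimate $K_1$. The substitution $h=\cosh\tau-\cosh r$ in \eqref{g} gives
\[
K_1=e^{-\sigma\tau}A(v)\chi^\zeta(\cosh\tau-\cosh d)+e^{-(1+\sigma)\tau}\int_0^\tau A_c(v)\chi^\zeta(\cosh r-\cosh d)\sinh r\,dr,
\]
where $c=\frac12e^{-\tau}(\cosh\tau-\cosh r)\in[0,1]$ and
\[
A(v)=e^{-\sigma v}\eta(v),\qquad A_c(v)=\tfrac12e^{-(1+\sigma)v}\eta(v)\Phi'(ce^{-v}).
\]
Since $\sigma>0$, the functions $A$ and $A_c$, $0\le c\le1$, form a bounded subset of the Schwartz space. Write $A(v)=\int\hat A(\xi)e^{i\xi v}d\xi$, and likewise for $A_c$. Since $e^{i\xi v}=e^{-i\xi\tau}\omega^{i\xi}\omega'^{\,i\xi}$, the operator with kernel $K_1$ is
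\[
e^{-\sigma\tau}\int_\R e^{-i\xi\tau}\omega^{i\xi}\Big[\hat A(\xi)W_\zeta(\tau)+e^{-\tau}\int_0^\tau\hat A_c(\xi)W_\zeta(r)\sinh r\,dr\Big]\omega^{i\xi}\,d\xi.
\]
By Lemma \ref{lemfree} this is holomorphic for $\Re\zeta>\zeta_0-1$, and its $L^2$ norm is integrable near $\tau=0$. Multiplication by $\omega^{i\xi}$ preserves all Lebesgue norms. So at $\zeta=\zeta_0$ the $L^{q'}\to L^q$ norm is at most a constant times
\[
e^{-\sigma\tau}\Big(a_0(\tau)+e^{-\tau}\int_0^\tau a_0(r)\sinh r\,dr\Big)\lesssim e^{-\sigma\tau}a_0(\tau)\lesssim a(\tau).
\]
Here we used $1-2n\theta>-1$, $(n-1)\theta<1$ and $(n-1)\theta+\sigma=(N-1)\theta\ge b$.

We turn to $K_2$. On its support $1\le\Omega\le e^{\tau-3}$. Hence $\tau\ge3$ and
\[
\tfrac14e^\tau\le\cosh\tau-2\Omega\le\cosh\tau-\cosh d\le e^\tau.
\]
By \eqref{g2}, $K_2$ is therefore a smooth kernel that is entire in $\zeta$. Consequently both sides of \eqref{Bhyp} are holomorphic for $\Re\zeta>\zeta_0-1$, and they agree there. At $\zeta=\zeta_0$, \eqref{g2} and \eqref{growth} give
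\[
|K_2|\lesssim\tau\,\Omega^{-\sigma}e^{-\frac{n-1}2\tau}\Big(\frac{e^\tau}\Omega\Big)^{\Re\lambda-\frac12}
=\tau e^{-(\frac n2-\Re\lambda)\tau}\,\Omega^{\frac12-\Re\lambda-\sigma}.
\]
We use first $b\le\frac n2-\Re\lambda$ with $\Omega\le e^\tau$, and then $b\le(n-1)\theta+\sigma$ with $\Omega\ge1$. This yields
\[
|K_2|\lesssim\tau e^{-b\tau}\,\Omega^{b-\sigma-\frac{n-1}2}\le\tau e^{-b\tau}(\omega\omega')^{-\frac{n-1}q}.
\]
Since $\int_{\omega\le e^\tau}\omega^{-(n-1)}dX\lesssim\tau$, the norm of $K_2$ in $L^q(\Hn\times\Hn)$ is $O(\tau^{1+2/q}e^{-b\tau})$. By H\"older's inequality, this bounds its $L^{q'}\to L^q$ norm.
\end{proof}

Let $L^q_\mu$ denote the Lebesgue space for the measure $t^\mu\,dx\,dt$, and set
\[
\mathcal C_R=\{t\ge t_0,\ |x|\le t-t_0+R\},\qquad\Lambda=t^{1/2}\big(1+\big|t-|x|\big|\big)^{1/2}.
\]

\begin{lemma}[weighted estimate]\label{lemweight}
Let $2<q<q_0$ and $\alpha<b-\kappa$. If $F$ is supported in $\mathcal C_R$ and $\varphi$ solves $\cL\varphi=F$ with zero data at $t=t_0$, then
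\[
\|\Lambda^\alpha\varphi\|_{L^q_\mu}\lesssim\|\Lambda^{\alpha+2\kappa}F\|_{L^{q'}_\mu}.
\]
\end{lemma}

\begin{proof}
First let $F,H\in C_c^\infty(\{|x|<t\})$, and let $\varphi$ be the solution of $\cL\varphi=F$ that vanishes for small $t$. By \eqref{psi}, Lemma \ref{lemrep} and \eqref{Bhyp},
\[
\int\varphi H\,t^\mu dx\,dt=C\iint_{\rho'<\rho}(\rho\rho')^{\frac{N+3}2}\big\langle U_{\zeta_0}(\tau)\omega^{\frac\mu2}F(\rho'\cdot),\,\omega^{\frac\mu2}H(\rho\,\cdot)\big\rangle\frac{d\rho}\rho\frac{d\rho'}{\rho'}.
\]
Put $f(\rho)=\rho^{(N+1)/q'}\|\omega^{\mu/q'}F(\rho\,\cdot)\|_{L^{q'}(\Hn)}$, and define $h$ from $H$ in the same way. Then $\|\rho^\gamma f\|_{L^{q'}(d\rho/\rho)}=\|\rho^\gamma F\|_{L^{q'}_\mu}$ for every $\gamma$. We have $\frac\mu2=\frac\mu{q'}-\sigma$ and $\frac{N+3}2-\frac{N+1}{q'}=\kappa$. So Lemma \ref{lemdisp} gives
\[
\Big|\int\varphi H\,t^\mu dx\,dt\Big|\lesssim\iint_{\rho'<\rho}e^{(\alpha+\kappa)\tau}a(\tau)\cdot\rho'^{\,\alpha+2\kappa}f(\rho')\cdot\rho^{-\alpha}h(\rho)\,\frac{d\rho}\rho\frac{d\rho'}{\rho'}.
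\]
The function $e^{(\alpha+\kappa)\tau}a(\tau)$ lies in $L^{q/2}(0,\infty)$, because $\alpha+\kappa<b$ and $\frac q2(1-2n\theta)=1-2\beta>-1$. Young's inequality and duality yield
\begin{equation}\label{cone}
\|\rho^\alpha\varphi\|_{L^q_\mu}\lesssim\|\rho^{\alpha+2\kappa}F\|_{L^{q'}_\mu},\qquad\rho=\sqrt{t^2-|x|^2}.
\end{equation}
By density this holds for all $F$ supported in $\{t\ge t_0,\ |x|<t\}$ for which the right side is finite.

Now choose a finite $\frac{t_0}2$-net $\{x_j\}$ of the ball $\{|x|\le R\}$. The sets
\[
\Gamma_j=\{t\ge t_0,\ |x-x_j|\le t-\tfrac{t_0}2\}
\]
cover $\mathcal C_R$, and $t^2-|x-x_j|^2\approx\Lambda^2$ on $\Gamma_j$. Write $F=\sum F_j$ with $F_j$ supported in $\Gamma_j$ and $|F_j|\le|F|$. The solution with source $F_j$ is supported in $\Gamma_j$. Since $\cL$ commutes with translations in $x$, we may apply \eqref{cone} to each piece and sum.
\end{proof}

\section{Strichartz and Moser type inequalities}

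The estimates of this section are used for large powers, and for uniqueness and regularity. Let $P_j$, $j\in\mathbb Z$, be the Littlewood--Paley projections in $x$. We write $\|\cdot\|_a$ for the space-time norm of $L^a(I\times\R^n)$, where $I$ is the time interval under consideration. Recall that $\|f\|_a^2\lesssim\sum_j\|P_jf\|_a^2$ for $2\le a<\infty$, and that the reverse inequality holds for $1<a\le2$. Note also that $\frac1{q_0'}=\frac1{q_0}+\frac2{n+1}$. Set
\[
e[\varphi](t)^2=\|\nabla_{t,x}\varphi(t)\|_{L^2}^2+\nu^2t^{-2}\|\varphi(t)\|_{L^2}^2,\qquad E[\varphi]=e\big[|D_x|^{-1/2}\varphi\big].
\]

\begin{lemma}[Strichartz estimate]\label{lemstr}
If $\cL\varphi=F$ on $I=[t_1,t_2)\subset(0,\infty)$, then
\begin{equation}\label{str}
\|\varphi\|_{q_0}+\sup_IE[\varphi]\le C\big(E[\varphi](t_1)+\|F\|_{q_0'}\big),
\end{equation}
with $C$ independent of $I$.
\end{lemma}

\begin{proof}
By the Littlewood--Paley inequalities it suffices to treat one dyadic frequency. Since $\cL$ is homogeneous, we may rescale that frequency to $|\xi|\approx1$, and then $E\approx e$.

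The energy identity gives $e[\varphi](t)\le e[\varphi](t_1)+\int_{t_1}^t\|F\|_{L^2}\,ds$. Together with the inequalities of Bernstein and H\"older, this proves \eqref{str} on $I\cap(0,1]$. So we may assume $t_1\ge1$.

Then $\psi=t^{\mu/2}\varphi$ satisfies $\|\nabla_{t,x}\psi\|_{L^2}\approx t^{\mu/2}e[\varphi]$. We use the Strichartz estimate for $\Box\psi=G_1+G_2$ at unit frequency \cite{KT}:
\[
\|\psi\|_{q_0}+\|\nabla_{t,x}\psi\|_{L^\infty L^2}\lesssim\|\nabla_{t,x}\psi(t_1)\|_{L^2}+\|G_1\|_{q_0'}+\|G_2\|_{L^1L^2}.
\]
By \eqref{psi} we may take $G_1=t^{\mu/2}F$ and $G_2=(\lambda^2-\frac14)t^{-2}\psi$. Since $t^{-2}$ is integrable on $[1,\infty)$, Gronwall's inequality removes the term $G_2$. With $I_i=I\cap[2^it_1,2^{i+1}t_1]$, $i\ge0$, we obtain
\[
\|\varphi\|_{L^{q_0}(I_i\times\R^n)}+\sup_{I_i}e[\varphi]\lesssim2^{-\frac{i\mu}2}e[\varphi](t_1)+\sum_{l=0}^i2^{-\frac{(i-l)\mu}2}\|F\|_{L^{q_0'}(I_l\times\R^n)}.
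\]
As $\mu>0$ and $q_0'<q_0$, Young's inequality for sequences gives \eqref{str}.
\end{proof}

\begin{lemma}\label{lempot}
Suppose that $\cL w=Vw$ on $I=[t_0,T)$, with $\|w\|_{q_0}<\infty$ and $\|V\|_{(n+1)/2}\le M$. Then $\sup_IE[w]\le C(M)\,E[w](t_0)$.
\end{lemma}

\begin{proof}
Let $C$ be the constant in \eqref{str}. Divide $I$ into intervals on which $C\|V\|_{(n+1)/2}\le\frac12$. Their number can be bounded in terms of $M$. On each of them apply \eqref{str} and absorb the term $\|Vw\|_{q_0'}\le\|V\|_{(n+1)/2}\|w\|_{q_0}$.
\end{proof}

For $k>0$ set $\|f\|_{k,a}^2=\sum_j2^{2jk}\|P_jf\|_a^2$. Estimates of the following type are well known, see for instance \cite{NO}. We prove the version that we need.

\begin{lemma}[Moser type estimate]\label{lemmoser}
Let $p>\frac{n+3}{n-1}$, so that $m=\frac{(n+1)(p-1)}2$. Let $k>0$, and assume that $k<p$ or that $p$ is an even integer. Then, for real valued $\varphi$,
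\[
\big\||\varphi|^p\big\|_{k,q_0'}\lesssim\|\varphi\|_m^{p-1}\|\varphi\|_{k,q_0}.
\]
\end{lemma}

\begin{proof}
Fix a non-integer $\gamma>k$, with $\gamma<p$ unless $p$ is even. Put $\varphi_{(i)}=P_i\varphi$ and $f=\sum_{i\le j}\varphi_{(i)}$. H\"older's inequality gives
\begin{equation}\label{high}
\big\|P_j(|\varphi|^p-|f|^p)\big\|_{q_0'}\lesssim\|\varphi\|_m^{p-1}\sum_{i>j}\|\varphi_{(i)}\|_{q_0}.
\end{equation}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator in $x$. We claim that
\begin{equation}\label{low}
\big|P_j|f|^p\big|\lesssim(\mathcal M\varphi)^{p-1}\sum_{i\le j}2^{(i-j)\gamma}\mathcal M\varphi_{(i)}.
\end{equation}
By \eqref{high}, \eqref{low} and the maximal theorem,
\[
2^{jk}\big\|P_j|\varphi|^p\big\|_{q_0'}\lesssim\|\varphi\|_m^{p-1}\sum_i2^{-|i-j|\min\{k,\gamma-k\}}\,2^{ik}\|\varphi_{(i)}\|_{q_0},
\]
and the lemma follows.

To prove \eqref{low}, rescale to $j=0$ and fix $(t,x)$. Let $A=\mathcal M\varphi(x)$, which we may assume positive and finite. Define $\delta$ by $A\delta^\gamma=\sum_{i\le0}2^{i\gamma}\mathcal M\varphi_{(i)}(x)$. We must show $|P_0|f|^p(x)|\lesssim A^p\delta^\gamma$. Since $|f(x+y)|\lesssim\langle y\rangle^nA$, this is clear for $\delta\ge1$. If $\delta=0$, then $f=0$. Let $0<\delta<1$. For $i\le0$ and integers $l\ge1$, frequency localization gives
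\[
|\nabla^l\varphi_{(i)}(x+y)|\lesssim2^{il}\langle y\rangle^n\min\{A,\mathcal M\varphi_{(i)}(x)\}\le2^{il}\langle y\rangle^nA\min\{1,(2^{-i}\delta)^\gamma\}.
\]
Summing in $i$, we get $|\nabla^lf(x+y)|\lesssim\langle y\rangle^nA\,\delta^{\min\{l,\gamma\}}$. By Taylor's formula,
\[
f(x+y)=A\big[T(\delta y)+O(\delta^\gamma\langle y\rangle^C)\big],
\]
where $T$ is a polynomial of degree at most $\lfloor\gamma\rfloor$ with bounded coefficients. The function $|\cdot|^p$ is locally of class $C^\gamma$. Hence $|T(z)|^p=T_1(z)+O(|z|^\gamma\langle z\rangle^C)$ for some polynomial $T_1$, and
\[
|f(x+y)|^p=A^p\big[T_1(\delta y)+O(\delta^\gamma\langle y\rangle^{C'})\big].
\]
The kernel of $P_0$ is a Schwartz function that annihilates polynomials, so \eqref{low} follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For a function $\bar\varphi$ supported in $\mathcal C_R$, let $\mathcal F\bar\varphi$ be the solution of $\cL\varphi=|\bar\varphi|^p$ with data $\eps(\varphi_0,\varphi_1)$. It is again supported in $\mathcal C_R$. We construct a fixed point of $\mathcal F$. Since $n\ge2$ and the data have compact support, the free solution $\varphi^L=\mathcal F0$ satisfies $E[\varphi^L](t_0)\lesssim\eps$.

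\medskip
\noindent{\it The case $p_c<p<\frac{n+3}{n-1}$.}
Take $q=p+1\in(2,q_0)$, so that $\theta=\frac{p-1}{2(p+1)}$. Take $\alpha=\frac{2\kappa}{p-1}$, so that $\alpha+2\kappa=p\alpha$. Since
\[
\alpha+\kappa=\frac\kappa{2\theta}=\frac2{p-1}-\frac{N-1}2,
\]
the hypothesis $\alpha<b-\kappa$ of Lemma \ref{lemweight} reads
\begin{equation}\label{crit}
\frac2{p-1}<\min\Big\{\frac{(N-1)p}{p+1},\ n+\frac{\mu-1}2-\Re\lambda\Big\}.
\end{equation}
The first of these two inequalities is $(N-1)p^2-(N+1)p-2>0$, that is, $p>p_S(n+\mu)$. The second is $p>p_F(n+\frac{\mu-1}2-\Re\lambda)$. So \eqref{crit} is exactly $p>p_c$.

Put $\|\varphi\|_{\mathbf X}=\|\Lambda^\alpha\varphi\|_{L^q_\mu}$. Let $\vartheta(t)$ be smooth, vanishing near $t_0$ and equal to $1$ for $t\ge t_0+1$. By the energy estimate, $\cL(\vartheta\varphi^L)$ has $L^2$ norm $O(\eps)$. By Lemma \ref{lemstr}, $(1-\vartheta)\varphi^L$ has $L^{q_0}$ norm $O(\eps)$. Both functions are supported in a fixed compact subset of $\mathcal C_R$. Hence Lemma \ref{lemweight} gives $\|\varphi^L\|_{\mathbf X}\le C_0\eps$.

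Since $pq'=q$, Lemma \ref{lemweight} and H\"older's inequality also give
\begin{gather*}
\|\mathcal F\varphi\|_{\mathbf X}\le C_0\eps+C\|\varphi\|_{\mathbf X}^p,\\
\|\mathcal F\varphi-\mathcal F\tilde\varphi\|_{\mathbf X}\le C\big(\|\varphi\|_{\mathbf X}+\|\tilde\varphi\|_{\mathbf X}\big)^{p-1}\|\varphi-\tilde\varphi\|_{\mathbf X}.
\end{gather*}
For small $\eps$, $\mathcal F$ is therefore a contraction of $\{\operatorname{supp}\varphi\subset\mathcal C_R,\ \|\varphi\|_{\mathbf X}\le2C_0\eps\}$. Its fixed point has $|\varphi|^p\in L^{q'}_{loc}\subset L^{q_0'}_{loc}$. So $\varphi\in L^{q_0}_{loc}=L^m_{loc}$ by Lemma \ref{lemstr}, and $\varphi$ is a global solution.

\medskip
\noindent{\it The case $p\ge\frac{n+3}{n-1}$.}
Now $m=\frac{(n+1)(p-1)}2$. Put $k=\frac{n-1}2-\frac2{p-1}\ge0$. Condition \eqref{H}, which is automatic for $n\le8$, says that $k<p$. On $I=[t_0,\infty)$ define
\[
\|\varphi\|_{\mathbf X}=\|\varphi\|_{q_0}+\|\varphi\|_m+\|\varphi\|_{k,q_0}.
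\]
If $k=0$, then $m=q_0$, and all terms $\|\cdot\|_{k,a}$ are to be omitted.

Bernstein's inequality gives $\|P_j\varphi\|_\infty\lesssim2^{j(n-1)/2}\sup_IE[P_j\varphi]$. Interpolating with $L^{q_0}$, and using $\frac{n-1}2(1-\frac{q_0}m)=k$, we get
\[
\|P_j\varphi\|_m\lesssim2^{jk}\Big(\|P_j\varphi\|_{q_0}+\sup_IE[P_j\varphi]\Big).
\]
We apply Lemma \ref{lemstr} to $\mathcal F\varphi$ and to each $P_j\mathcal F\varphi$, and then use Lemma \ref{lemmoser}. Since $k+\frac12\le s_p$, the data contribute $O(\eps)$, and
\[
\|\mathcal F\varphi\|_{\mathbf X}\le C_0\eps+C\big\||\varphi|^p\big\|_{q_0'}+C\big\||\varphi|^p\big\|_{k,q_0'}\le C_0\eps+C'\|\varphi\|_{\mathbf X}^p.
\]
Lemma \ref{lemstr} also gives
\[
\|\mathcal F\varphi-\mathcal F\tilde\varphi\|_{q_0}\le C\big(\|\varphi\|_m+\|\tilde\varphi\|_m\big)^{p-1}\|\varphi-\tilde\varphi\|_{q_0}.
\]
By Fatou's lemma, the set $\{\operatorname{supp}\varphi\subset\mathcal C_R,\ \|\varphi\|_{\mathbf X}\le2C_0\eps\}$ is complete for the $L^{q_0}$ distance. For small $\eps$, $\mathcal F$ is a contraction of this set, and we again obtain a global solution.

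\medskip
\noindent{\it Uniqueness.}
Let $K=\{t\ge t_0,\ |x-x_0|\le T-t\}$ be a backward cone. Suppose that $\varphi,\tilde\varphi\in L^m(K)$ solve the equation in $K$, with the same data on its base. Their difference satisfies $\cL w=Vw$ in $K$, where
\[
|V|\le p\big(|\varphi|^{p-1}+|\tilde\varphi|^{p-1}\big)\in L^{(n+1)/2}(K).
\]
By finite speed of propagation, $w$ agrees in $K$ with the solution $w'$ of $\cL w'=\mathbf 1_KVw$ with zero data. Then $w'\in L^{q_0}$ by Lemma \ref{lemstr}, and $\cL w'=\mathbf 1_KVw'$. Lemma \ref{lempot} gives $w'=0$. So $\varphi=\tilde\varphi$ in $K$.

\medskip
\noindent{\it Finite energy.}
Fix $T>t_0$ and let $w_h=\varphi(t,x+h)-\varphi(t,x)$. Then $\cL w_h=V_hw_h$, and the norm $\|V_h\|_{(n+1)/2}$ on $[t_0,T)$ is bounded uniformly in $h$. By Lemma \ref{lempot},
\[
\sup_{[t_0,T)}E[w_h]\le C_T\,E[w_h](t_0).
\]
Plancherel's theorem gives $\int_{\R^n}E[w_h]^2|h|^{-n-1}dh=c_n\,e[\varphi]^2$. Hence $e[\varphi]$ is bounded on $[t_0,T)$. Each $w_h$ is continuous in time for the norm $E$, by Lemma \ref{lemstr} and density. Dominated convergence then shows that $\nabla_{t,x}\varphi\in C([t_0,T);L^2)$. This completes the proof of Theorem \ref{thm1}. \qed

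\section{Proof of Theorem \ref{thm2}}

The idea is that a sign change of the data creates a weak singularity, which then focuses at the tip of a backward cone.

Let $\vartheta\in C_c^\infty(\R^n)$ be radial and equal to $1$ for $r=|x|\le1$. For $0<\delta<1$ set
\[
\varphi_0=(\delta^2-r^2)\vartheta,\qquad\varphi_1=\vartheta.
\]
The equation $\cL\phi=\phi^p$ has a polynomial nonlinearity. By the classical local theory, for small $\eps$ it has a smooth radial solution $\phi$ on $[t_0,t_0+1]$ with data $\eps(\varphi_0,\varphi_1)$. Moreover $\|\phi\|_{C^2}\le C_1\eps$, with $C_1\ge1$ independent of $\delta$. Fix $\delta=\frac1{2C_1}$ and $T=t_0+\delta$.

For $t\le T$ and $r\le1$ we have $\phi_t\ge\eps/2$. Hence $\phi\ge0$ in the cone $K=\{t\ge t_0,\ r\le T-t\}$. On the other hand, for small $h>0$, on the rectangle
\[
\Sigma_h=\big\{(t,r):\ \tfrac h4\le r-\delta\le\tfrac h2,\ \ 0\le t-t_0\le\tfrac12\delta^2h\big\}
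\]
we have
\begin{equation}\label{neg}
\phi\le\eps(\delta^2-r^2)+C_1\eps(t-t_0)\le-\tfrac14\eps\delta h.
\end{equation}

Suppose that $\varphi$ is a solution of \eqref{main} on $[t_0,t_0+1)$. In $K$ the function $\phi$ also solves \eqref{main}. So $w=\varphi-\phi$ vanishes in $K$, by the uniqueness argument of Section 4. Let $V=p|\phi|^{p-2}\phi$, which is bounded and radial. Convexity of $|\cdot|^p$ gives
\[
\cL w-Vw=|\varphi|^p-\phi^p-Vw\ge|\phi|^p-\phi^p=2\phi_-^p,
\]
where $\phi_-=\max\{-\phi,0\}$. Let $\bar w$ be the spherical mean of $w$, and put $Z=t^{\mu/2}r^{(n-1)/2}\bar w$. For $0<r\le1$ we obtain
\[
Z_{tt}-Z_{rr}+\mathcal VZ=G\ge2t^{\frac\mu2}r^{\frac{n-1}2}\phi_-^p,
\]
where $G$ is locally integrable and
\[
\mathcal V=\frac{(n-1)(n-3)}{4r^2}+\frac{\frac14-\lambda^2}{t^2}-V,\qquad|\mathcal V|\le\frac{C_2}{r^2},\quad C_2\ge1.
\]
The function $Z$ has zero data, and both $Z$ and $G$ vanish where $u:=t+r-T<0$.

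Let $L=4C_2$ and
\[
D_h=\{(t,r):\ t\ge t_0,\ 0\le u\le h,\ t-r\le T-Lh\}.
\]
On $D_h$ we have $r\ge Lh/2$, and for fixed $r$ the variable $t$ ranges over an interval of length at most $h$. Therefore
\begin{equation}\label{small}
\iint_{D_h}|\mathcal V|\,dr\,dt\le C_2h\int_{Lh/2}^\infty\frac{dr}{r^2}=\frac12.
\end{equation}
For $z\in D_h$, let $\Delta(z)$ be the set of points of $D_h$ at which $t+r$ and $t-r$ are no larger than at $z$. Extend $Z$ and $G$ by zero to the parts of the $(t,r)$ plane where $u<0$ or $t<t_0$. Then d'Alembert's formula gives
\[
Z(z)=Z_0(z)-\frac12\iint_{\Delta(z)}\mathcal VZ,\qquad Z_0(z)=\frac12\iint_{\Delta(z)}G.
\]
In particular $Z$ is bounded on $D_h$. Since $G\ge0$, we have $0\le Z_0\le Z_0(z)$ on $\Delta(z)$. By \eqref{small}, $\sup_{\Delta(z)}|Z|\le\frac43Z_0(z)$, and hence $Z(z)\ge\frac23Z_0(z)$.

Now take $z$ in
\[
S_h=\big\{\tfrac34h\le u\le h,\ \ Lh\le r\le2Lh\big\}.
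\]
For small $h$ we have $S_h\subset D_h$ and $\Sigma_h\subset\Delta(z)$. So \eqref{neg} gives $Z(z)\gtrsim h^{p+2}$, with a constant independent of $h$. Thus $\bar w\gtrsim h^{p+2-\frac{n-1}2}$ on $S_h$.

The set $\tilde S_h=\{(t,x):(t,|x|)\in S_h\}$ has measure comparable to $h^{n+1}$, and $\frac{n+1}m=\frac2{p-1}$. By Jensen's inequality and \eqref{H2},
\[
\|w\|_{L^m(\tilde S_h)}\gtrsim h^{p+\frac2{p-1}-\frac{n-5}2}\ge1.
\]
But the sets $\tilde S_h$ shrink to the point $(T,0)$ as $h\to0$, and $w\in L^m_{loc}$. This contradiction proves Theorem \ref{thm2}. \qed

\end{document}
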